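# A short proof of the Alessandroni–Kuwert theorem on small free boundary Willmore disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alessandroni and Kuwert proved that for every small prescribed area there are at least two area-constrained Willmore disks meeting the boundary of a given smooth bounded domain orthogonally. We give a short, self-contained proof. We parametrize the surfaces so that orthogonality is exactly a linear Neumann condition and the base point enters as a translation. Existence then follows from one application of the implicit function theorem, second order Schauder theory and one test variation. The location of the disks follows from the Gauss–Bonnet formula.

## 1. The theorem, earlier work, and what is new

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. Its boundary $S$ has interior unit normal $N$, second fundamental form $h^S(v,w)=-\langle D_vN,w\rangle$ and mean curvature $H^S=\operatorname{tr}h^S$. As our model of the closed disk we take the hemisphere $\Sigma=\{\omega\in\mathbb S^2:\omega_3\ge0\}$.

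Let $f:\Sigma\to\mathbb R^3$ be an immersion with unit normal $\nu$. We write $g$ for the induced metric, $\mu$ for its area measure and $\eta$ for the interior unit conormal. We put $h=\langle D^2f,\nu\rangle$, $H=\operatorname{tr}_gh$ and $h^\circ=h-\frac12Hg$. The Willmore energy and the area are
$$\mathcal W(f)=\frac14\int_\Sigma H^2\,d\mu,\qquad \mathcal A(f)=\mu(\Sigma).$$
Let $\mathcal M$ be the class of smooth immersions with
$$f(\partial\Sigma)\subset S,\qquad \partial_\eta f=N\circ f\quad\text{on }\partial\Sigma,\tag{1}$$
and let $\mathcal M_\lambda=\{f\in\mathcal M:\mathcal A(f)=2\pi\lambda^2\}$. We call $f\in\mathcal M_\lambda$ *critical* if $\mathcal W$ is stationary at $f$ along every smooth curve in $\mathcal M_\lambda$ through $f$. Finally, set
$$E=\Delta_gH+|h^\circ|^2H\quad\text{in }\Sigma,\qquad B=\partial_\eta H+h^S(\nu,\nu)H\quad\text{on }\partial\Sigma.$$

**Theorem 1** (Alessandroni–Kuwert [AK]).

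(a) *For any $\lambda>0$, a surface $f\in\mathcal M_\lambda$ is critical if and only if $B=0$ and $E=\alpha H$ for some $\alpha\in\mathbb R$.*

(b) *For every sufficiently small $\lambda>0$, the class $\mathcal M_\lambda$ contains at least two critical points with different images. They are embeddings and map the interior of $\Sigma$ into $\Omega$.*

The supplementary results of [AK] on the location of the disks are reproved in Section 5.

### Earlier work

The proof in [AK] is a Lyapunov–Schmidt reduction. It follows the work of Ye [Y], Pacard–Xu [PX] and Fall [F] on constant mean curvature surfaces, and it is the only proof of Theorem 1(b) that I know.

Metsch [M1, M2] builds on the same construction to study the associated flow and foliations. Dall'Acqua, Rupp, Schätzle and Schlierf [DRSS] study stability, and also treat the boundary conditions as a nonlinear Banach manifold. Gao, Wang and Zhu [GWZ] use a bubble tree compactness theory to obtain weak minimizers of small area, which concentrate near the maxima of $H^S$. Minimization alone does not give a second critical point.

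### What is new

The contribution of this note is the proof. It is still a finite-dimensional reduction, but most of the constructions in [AK] are no longer needed. The numbering below refers to the arXiv version of [AK].

| Ingredient of [AK] | Here |
|---|---|
| Nonlinear manifold of orthogonal surfaces, built by a separate implicit function argument (Lemmas 2, 3) | The linear condition $\partial_nu=0$ |
| Willmore problem over a Banach space of Riemannian metrics (Section 2) | Not needed; all geometry is Euclidean |
| Riemannian barycenter, its regularity and its $L^2$ gradient (Appendix) | The linear condition $\int u\,\omega_1=\int u\,\omega_2=0$ |
| Coercivity estimate and fourth order Schauder theory (Lemmas 4, 5) | The second order Neumann problem, used twice |
| Estimates for the derivatives of charts, metrics and solutions with respect to the base point (proof of Theorem 2) | The identity $f=a+\lambda X$ |
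| Energy expansion, change of frame and Alexandrov's theorem (Lemmas 7–10, Corollary 1) | Not needed for Theorem 1 |

Several ideas are borrowed. That critical points of a reduced energy give solutions is the principle used in [PX, F, AK]. Normalizing by $L^2$-orthogonality to the kernel is standard [Y, PX]. The multipliers are treated as unknowns as in [M2]. Our chart is a variant of Fermi coordinates, a familiar tool for free boundary problems; see [LZ, Appendix A].

## 2. Standard facts

Let $\Delta_0$, $d\omega$ and $n=e_3$ be the Laplacian, area element and interior conormal of the round hemisphere. We identify $\mathbb R^2$ with $\mathbb R^2\times\{0\}$ and write $y'=(y_1,y_2,0)$ for $y\in\mathbb R^3$. Fix $\gamma\in(0,1)$.

**Variation formulas.** Under a variation with velocity $\varphi\nu+Df(\xi)$,
$$\delta\nu=-Df(\nabla\varphi)+\partial_\xi\nu,\qquad \delta H=\Delta_g\varphi+|h|^2\varphi+\partial_\xi H,\qquad \delta(d\mu)=(\operatorname{div}\xi-H\varphi)\,d\mu.\tag{2}$$

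**Second order Schauder theory** (see [GT, §§6.4, 6.7] and [ADN, §7]). Let $j\ge0$.

* **(S1)** The map $v\mapsto((\Delta_0-1)v,\partial_nv)$ is an isomorphism from $C^{j+2,\gamma}(\Sigma)$ onto $C^{j,\gamma}(\Sigma)\times C^{j+1,\gamma}(\partial\Sigma)$.
* **(S2)** Let $v\in C^{2,\gamma}(\Sigma)$ solve a linear, uniformly elliptic second order equation with coefficients and right side in $C^{j,\gamma}$. Suppose that $v$ satisfies a linear oblique boundary condition with coefficients and data in $C^{j+1,\gamma}$. Then $v\in C^{j+2,\gamma}(\Sigma)$.

**Tubular neighbourhood.** Near $S$, the nearest point projection $\Pi$ onto $S$ and the signed distance $\rho$ (positive in $\Omega$) are smooth. At a point $a\in S$, the derivative $D\Pi$ is the orthogonal projection onto $T_aS$, and $h^S=-D^2\rho$ on $T_aS$. For $x$ near $S$ and small $z\in\mathbb R$ put
$$\Theta(x,z)=\Pi(x)+z\,N(\Pi(x)).$$
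Then $\Theta(\Pi(x),\rho(x))=x$ and $\rho(\Theta(x,z))=z$.

## 3. Orthogonality and the first variation

The first lemma makes the constraint (1) linear. We use it for both parts of the theorem.

**Lemma 1.** *Let $f$ be an immersion that has the form $f=\Theta(q,z)$ near $\partial\Sigma$. Suppose that, for some inward pointing vector field $\zeta$ along $\partial\Sigma$,*
$$z=0,\qquad\partial_\zeta z>0,\qquad\partial_\zeta q=0\qquad\text{on }\partial\Sigma.$$
*Then $f$ satisfies (1).*

*Proof.* On $\partial\Sigma$ we have $f=\Pi(q)\in S$ and $\partial_\zeta f=(\partial_\zeta z)\,N\circ f$. This vector is orthogonal to the curve $f|_{\partial\Sigma}$, which lies in $S$. Hence $\zeta$ is a positive multiple of $\eta$, and $\partial_\eta f=N\circ f$. ∎

**Lemma 2.** *Let $f_t$ be a $C^1$ curve in $C^2(\Sigma,\mathbb R^3)$ of immersions satisfying (1), with $f=f_0\in C^4$ and initial velocity $\varphi\nu+Df(\xi)$. Then*
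$$2\,\delta\mathcal W=\int_\Sigma E\varphi\,d\mu+\int_{\partial\Sigma}B\varphi\,ds,\qquad \delta\mathcal A=-\int_\Sigma H\varphi\,d\mu.\tag{3}$$

*Proof.* On $\partial\Sigma$ the velocity is tangent to $S$, so $\xi$ is tangent to $\partial\Sigma$. Differentiating $\langle\nu_t,N\circ f_t\rangle=0$ on $\partial\Sigma$ gives
$$0=-\partial_\eta\varphi-h^S(\nu,\nu)\varphi+\partial_\xi\langle\nu,N\circ f\rangle=-\partial_\eta\varphi-h^S(\nu,\nu)\varphi.$$
By (2),
$$\delta(H^2d\mu)=\big(2H(\Delta_g\varphi+|h^\circ|^2\varphi)+\operatorname{div}(H^2\xi)\big)\,d\mu.$$
The divergence terms here and in $\delta(d\mu)$ integrate to zero. This gives the formula for $\delta\mathcal A$, and Green's formula gives
$$2\,\delta\mathcal W=\int_\Sigma E\varphi\,d\mu+\int_{\partial\Sigma}(\varphi\,\partial_\eta H-H\,\partial_\eta\varphi)\,ds.$$
Now insert $\partial_\eta\varphi=-h^S(\nu,\nu)\varphi$. ∎

**Proof of Theorem 1(a).** If $E=\alpha H$ and $B=0$, then $2\,\delta\mathcal W=-\alpha\,\delta\mathcal A$ by (3), so $f$ is critical.

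Conversely, let $f$ be critical. If $H\equiv0$, both equations hold trivially. Otherwise choose $\chi\in C_c^\infty(\operatorname{int}\Sigma)$ with $\int H\chi\,d\mu\ne0$, and define $\alpha$ by $\int(E-\alpha H)\chi\,d\mu=0$.

Let $f_t$ be any smooth curve in $\mathcal M$ through $f$, with initial normal speed $\varphi$. Since $\int H\chi\,d\mu\ne0$, there is a smooth real function $\sigma(t)$ with $\sigma(0)=0$ and $f_t+\sigma(t)\chi\nu\in\mathcal M_\lambda$ for small $t$. For this corrected curve $2\,\delta\mathcal W+\alpha\,\delta\mathcal A=0$. By (3) and the choice of $\alpha$, this reads
$$\int_\Sigma(E-\alpha H)\varphi\,d\mu+\int_{\partial\Sigma}B\varphi\,ds=0.\tag{4}$$
Taking $f_t=f+t\varphi\nu$ with $\varphi\in C_c^\infty(\operatorname{int}\Sigma)$ gives $E=\alpha H$.

Next choose a smooth $V:\Sigma\to\mathbb R^3$, supported in a thin collar of $\partial\Sigma$, with $V=B\nu$ and $\partial_\eta V=0$ on $\partial\Sigma$. Put
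$$f_t=\Theta(\Pi\circ f+tV,\ \rho\circ f)$$
in the collar, and $f_t=f$ elsewhere. By (1) we have $\partial_\eta(\Pi\circ f)=0$ and $\partial_\eta(\rho\circ f)=1$. So Lemma 1, with $\zeta$ the conormal of $f$, shows that $f_t\in\mathcal M$ for small $t$. On $\partial\Sigma$ the initial velocity is $D\Pi(B\nu)=B\nu$. Thus (4) gives $\int_{\partial\Sigma}B^2\,ds=0$. ∎

In [AK], criticality is tested against all vector fields that satisfy the linearized constraints. The proof of (3) uses only those linearized constraints. So, by part (a), the two notions of critical point agree.

## 4. Proof of Theorem 1(b)

### Step 1. The ansatz

Consider the compact manifold of adapted frames
$$P=\{p=(a,R)\in S\times SO(3):Re_3=N(a)\},$$
a circle bundle over $S$. For $p\in P$ and small $y\in\mathbb R^3$ put
$$\Phi_p(y)=\Theta(a+Ry',\,y_3).$$
This map is smooth in $(p,y)$, with $\Phi_p(0)=a$ and $D\Phi_p(0)=R$. Let
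$$U=\{u\in C^{4,\gamma}(\Sigma):\partial_nu=0\text{ on }\partial\Sigma\}.$$
For small $\lambda\in\mathbb R$ and small $u\in U$, put $y=(1+u(\omega))\,\omega$ and define
$$f=\Phi_p(\lambda y)=a+\lambda X,\qquad X=\int_0^1D\Phi_p(t\lambda y)\,y\,dt.\tag{5}$$
The map $X\in C^{4,\gamma}(\Sigma,\mathbb R^3)$ depends smoothly on $(p,\lambda,u)$. This includes $\lambda=0$, where $X=(1+u)R\omega$. So $X$ is an embedding for small $\lambda$ and $u$, uniformly in $p$. We choose its normal $\nu$ close to $-R\omega$.

For $\lambda>0$ we have $f=\Theta(q,z)$ with
$$q=a+\lambda(1+u)R\omega',\qquad z=\lambda(1+u)\omega_3.$$
On $\partial\Sigma$ we have $\omega_3=0$, $\partial_n\omega=e_3$ and $\partial_nu=0$. So, by Lemma 1 with $\zeta=n$, **the embedding $f$ satisfies (1) for every small $u\in U$.** It maps the interior of $\Sigma$ into $\Omega$, because $z>0$ there.

By scaling, $\mathcal W(f)=\mathcal W(X)$ and
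$$d\mu_f=\lambda^2d\mu_X,\qquad H_f=\lambda^{-1}H_X,\qquad E_f=\lambda^{-3}E_X,\qquad B_f=\lambda^{-2}\widetilde B,$$
where, with $\eta$ the conormal of $X$,
$$\widetilde B=\partial_\eta H_X-\lambda\,D^2\rho|_{a+\lambda X}(\nu,\nu)\,H_X.$$
This expression is also defined for $\lambda\le0$.

### Step 2. Solving the equations up to two parameters

For $(u,\alpha,\beta)$ near $0$ in $U\times\mathbb R\times\mathbb R^2$ define
$$F(p,\lambda;u,\alpha,\beta)=\Big(E_X-\alpha H_X-\beta\cdot\omega,\ \ \widetilde B,\ \ \mathcal A(X)-2\pi,\ \ \int_\Sigma u\,\omega'\,d\omega\Big).$$
The first two entries are smooth functions of $p,\lambda,\omega$ and of the derivatives of $u$ up to order four and three, respectively. The last two are integrals of such functions. Hence $F$ is a smooth map into $C^{0,\gamma}(\Sigma)\times C^{1,\gamma}(\partial\Sigma)\times\mathbb R\times\mathbb R^2$.

At $\lambda=0$ and $u=0$, the surface $X$ is a unit hemisphere, with $H=2$ and $h^\circ=0$. So $F(p,0;0,0,0)=0$. By (2) with $\varphi=-u$ and $\xi=0$, the derivative of $F$ in $(u,\alpha,\beta)$ at this point is
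$$L(u,\alpha,\beta)=\Big(\Delta_0v-2\alpha-\beta\cdot\omega,\ \ \partial_nv,\ \ 2\int_\Sigma u\,d\omega,\ \ \int_\Sigma u\,\omega'\,d\omega\Big),\qquad v:=-(\Delta_0+2)u.$$

*Claim: $L$ is an isomorphism.* By (S1) with $j=2$ and $j=0$, the map
$$(u,\alpha,\beta)\mapsto\big(-(\Delta_0-1)^2u,\ -\partial_n(\Delta_0-1)u,\ \alpha,\ \beta\big)$$
is an isomorphism. It differs from $L$ by lower order and finite rank terms, hence by a compact operator. By the Fredholm alternative, it suffices to show that $L$ is injective.

Let $K_0=\operatorname{span}\{1,\omega_1,\omega_2\}$. This space is invariant under $\Delta_0$. Its elements have zero normal derivative and are annihilated by $(\Delta_0+2)\Delta_0$. Suppose that $L(u,\alpha,\beta)=0$, and put $\psi=2\alpha+\beta\cdot\omega\in K_0$. Green's formula, applied twice with no boundary terms, gives
$$\int_\Sigma\psi^2\,d\omega=\int_\Sigma\psi\,\Delta_0v\,d\omega=-\int_\Sigma u\,(\Delta_0+2)\Delta_0\psi\,d\omega=0.$$
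So $\alpha=0$ and $\beta=0$. Then $v$ is harmonic with $\partial_nv=0$, hence constant. Therefore $u+v/2$ is annihilated by $\Delta_0+2$ and has zero normal derivative. Its even reflection is a first spherical harmonic on $\mathbb S^2$ that is even in $\omega_3$. Thus $u\in K_0$. The last two entries of $L$ say that $u\perp K_0$, so $u=0$. This proves the claim.

By the implicit function theorem and the compactness of $P$, there is $\lambda_0>0$ such that for all $p\in P$ and $|\lambda|\le\lambda_0$ the equation $F=0$ has a unique solution $(u,\alpha,\beta)$ in a fixed neighbourhood of $0$. This solution is smooth in $(p,\lambda)$ and vanishes at $\lambda=0$.

Denote the corresponding maps (5) by $X_{p,\lambda}$ and $f_{p,\lambda}$. Smoothness on the compact set $P\times[-\lambda_0,\lambda_0]$ gives, uniformly in $p$,
$$X_{p,\lambda}=R\omega+O(\lambda),\qquad D_pX_{p,\lambda}=O(1)\qquad\text{in }C^{4,\gamma}.\tag{6}$$
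For $\lambda>0$, the surface $f=f_{p,\lambda}$ satisfies (1) and
$$\mathcal A(f)=2\pi\lambda^2,\qquad B_f=0,\qquad E_f=\lambda^{-2}\alpha H_f+\lambda^{-3}\beta\cdot\omega.\tag{7}$$

### Step 3. Smoothness up to the boundary

Suppose that $u\in C^{k,\gamma}$ for some $k\ge4$. The function $H=H_X$ solves
$$\Delta_gH+(|h^\circ|^2-\alpha)H=\beta\cdot\omega\quad\text{in }\Sigma,\qquad \widetilde B=0\quad\text{on }\partial\Sigma.$$
Regard this as a linear oblique problem for $H$. Its interior coefficients are in $C^{k-2,\gamma}$ and its boundary coefficients are in $C^{k-1,\gamma}$. By (S2), $H\in C^{k,\gamma}$.

On the other hand, (5) gives
$$H=c\,g^{ij}\nabla^2_{ij}u+b,\qquad c=\langle D\Phi_p(\lambda y)\omega,\nu\rangle.$$
Here $\nabla^2$ is the round Hessian, $c$ is close to $-1$, and $c$, $g^{ij}$, $b$ are smooth functions of $(\omega,u,\nabla u)$. These coefficients lie in $C^{k-1,\gamma}$, and $\partial_nu=0$. So (S2) gives $u\in C^{k+1,\gamma}$.

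By induction $u$ is smooth. Hence $f_{p,\lambda}\in\mathcal M_\lambda$ for $0<\lambda\le\lambda_0$.

### Step 4. Removing the two parameters

Fix a small $\lambda>0$ and consider the smooth function $w_\lambda(p)=\mathcal W(f_{p,\lambda})$ on $P$. Let $p=(a,R)$ be a critical point of $w_\lambda$, and let $\beta=\beta(p,\lambda)$. We show that $\beta=0$ by moving the base point in the direction $R\beta\in T_aS$.

Since $P\to S$ is a submersion and $P$ is compact, there is a curve $p(t)$ through $p$ with $\dot a=R\beta$ and $|\dot p|\le C|\beta|$ at $t=0$, where $C=C(\Omega)$. By (5) and (6), the variation $f_{p(t),\lambda}$ has normal speed
$$\varphi=\langle R\beta+\lambda\dot X,\nu\rangle=-\beta\cdot\omega+O(\lambda|\beta|).$$
This variation preserves (1) and the area. So Lemma 2 applies, and $\int H_f\varphi\,d\mu_f=0$. Inserting (7) into (3) gives
$$0=2\lambda\,\frac{d}{dt}\Big|_{t=0}w_\lambda(p(t))=\int_\Sigma(\beta\cdot\omega)\,\varphi\,d\mu_X=-\Big(\frac{2\pi}3+O(\lambda)\Big)|\beta|^2.$$
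The error term is uniform in $p$. After decreasing $\lambda_0$, we conclude that $\beta=0$. By (7) and part (a), $f_{p,\lambda}$ is critical in $\mathcal M_\lambda$.

### Step 5. Two different solutions

If $w_\lambda$ is not constant, its maximum and minimum on $P$ give two critical embeddings with different energies. They therefore have different images.

If $w_\lambda$ is constant, every $f_{p,\lambda}$ is critical. By (5) and (6), the image of $f_{p,\lambda}$ lies within distance $2\lambda$ of $a$. For small $\lambda$ we can choose two base points more than $4\lambda$ apart, and they give disjoint solutions.

This completes the proof of Theorem 1. ∎

## 5. Where the disks lie

This section is not needed for Theorem 1. It recovers the remaining results of [AK] for the family constructed above.

**Theorem 2.** *For small $\lambda>0$, the disk $\Sigma_{a,\lambda}=f_{p,\lambda}(\Sigma)$ depends only on $a$ and $\lambda$, and different points $a$ give different disks. Moreover:*

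1. *$\mathcal W(f_{p,\lambda})=2\pi-\pi H^S(a)\lambda+O(\lambda^2)$, uniformly in $a$.*
2. *If the disks $\Sigma_{a_k,\lambda_k}$ are critical, with $\lambda_k\to0$ and $a_k\to a$, then $\nabla H^S(a)=0$.*
3. *If $a_0$ is a nondegenerate critical point of $H^S$, there is a smooth curve $a(\lambda)$ with $a(0)=a_0$ such that, for small $\lambda>0$ and $a$ near $a_0$, the disk $\Sigma_{a,\lambda}$ is critical exactly when $a=a(\lambda)$.*
4. *The number of critical disks is at least the Lusternik–Schnirelmann category of $S$.*

*Proof.* Let $T$ be a rotation about $e_3$. Then $\Phi_{(a,RT)}=\Phi_{(a,R)}\circ T$. So if $(u,\alpha,\beta)$ solves $F=0$ at $(a,R)$, then $(u\circ T,\alpha,T^{-1}\beta)$ solves it at $(a,RT)$. By uniqueness, $X_{(a,RT),\lambda}=X_{(a,R),\lambda}\circ T$ for small $|\lambda|$. Hence the disk does not depend on $R$.

The centre of mass of $\Sigma_{a,\lambda}$ has the form $a+\lambda m(a,\lambda)$ with $m$ smooth. For small $\lambda$ this is an injective function of $a$, so different points give different disks.

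The energy $\mathcal W(X_{p,\lambda})$ is a smooth function of $(a,\lambda)$ that equals $2\pi$ at $\lambda=0$. We can therefore write
$$\mathcal W(X_{p,\lambda})=2\pi+\lambda\,G(a,\lambda),$$
with $G$ smooth across $\lambda=0$. For small $\lambda>0$,
$$\Sigma_{a,\lambda}\text{ is critical}\iff\nabla_aG(a,\lambda)=0.\tag{8}$$
The implication from right to left is Step 4. The converse follows from Theorem 1(a) and (3).

We compute $G(a,0)$ by the Gauss–Bonnet formula; compare [V] for the case of a ball. The Gauss curvature of $f\in\mathcal M$ is $\frac14H^2-\frac12|h^\circ|^2$. With $s$ the arc length, (1) shows that the geodesic curvature of the boundary is $\langle\partial_s^2f,N\circ f\rangle=h^S(\partial_sf,\partial_sf)$. Therefore
$$\mathcal W(f)=2\pi+\frac12\int_\Sigma|h^\circ|^2\,d\mu-\int_{\partial\Sigma}h^S(\partial_sf,\partial_sf)\,ds.$$
Take $f=f_{p,\lambda}$. The first integral is scale invariant, and it is $O(\lambda^2)$ by (6). By (5) and (6), the second equals
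$$\lambda\int_{\mathbb S^1}h^S_a(R\tau,R\tau)\,d\tau+O(\lambda^2)=\pi H^S(a)\lambda+O(\lambda^2).$$
This proves statement 1 and shows that $G(\cdot,0)=-\pi H^S$.

In view of (8), statement 2 follows from the continuity of $\nabla_aG$. Statement 3 is the implicit function theorem for $\nabla_aG$ at $(a_0,0)$. Statement 4 is the Lusternik–Schnirelmann theorem: a smooth function on a closed manifold $S$ has at least $\operatorname{cat}(S)$ critical points. ∎

**Remark (finite regularity).** Corollary 1 of [AK] gives two $C^{4,\gamma}$ solutions when $S$ is only of class $C^8$. The proof above covers this case too.

Indeed, let $S$ be of class $C^{6+r}$ with $r\ge1$. Then $P$ and $\Phi$ are of class $C^{5+r}$. The derivatives of $X$ of orders one to four involve $\Phi$ only through $\lambda^{j-1}D^j\Phi_p(\lambda y)$ with $1\le j\le4$. So the first two entries of $F$ are functions of class $C^{r+1}$ and $C^{r+2}$ of their arguments. Composition with a $C^{k+r+1}$ function is a $C^r$ operation on $C^{k,\gamma}$, so $F$ is of class $C^r$.

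Steps 1, 2, 4 and 5 use only $r=1$. Statements 2 and 3 of Theorem 2 use $r=2$ and $r=3$, the latter with a $C^1$ curve. Thus $C^7$, $C^8$ and $C^9$ boundaries suffice where [AK] assumes $C^8$, $C^{10}$ and $C^{12}$.
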